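\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Relaxation of Pauli-Blocked Non-equilibrium Electrons in a Metallic Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An exact solution is given for the relaxation of photoexcited electrons coupled to a phonon bath. The Bloch-Boltzmann-Peierls equation is kept with its full Pauli factors. It is neither linearized in the pump strength nor expanded in the phonon energy. For an Ohmic coupling, and for an infinite family of couplings containing it, the equation is solved in closed form for every density of states, every lattice temperature and every initial distribution. In the Ohmic case the solution is a decaying remnant of the initial distribution plus a superposition of Fermi functions with different chemical potentials. The pile-up of hot electrons at the Fermi energy follows with no adjustable lifetime. For a cold lattice it forgets the pump, and its limiting shape is obtained with an error bound valid at all times. For Ohmic coupling in a flat band this shape is an error function and the number of hot electrons falls as $t^{-1/2}$. These laws are proved to hold also when the phonon spectrum is Ohmic only at low frequency and the photon energy is far above the Debye energy. A pump pulse of finite duration is included through a linear renewal equation.
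\end{abstract}
\maketitle

\section{Introduction}
Consider a metal whose electrons have just absorbed a short laser pulse, while its lattice stays at a temperature $T$. If electron--electron collisions are much faster than the energy exchange with phonons, the electrons acquire their own temperature and the Two Temperature model applies\cite{kag,all}. If they are not\cite{gro}, one needs the distribution function itself. For this regime Singh\cite{singh} let the hot electrons drift down in energy under a linear or a power-law phonon friction, and predicted that they pile up at the Fermi energy. In that model Pauli blocking is represented by an adjustable lifetime $\tau_{pe}$, and all populations are proportional to the pump strength.

The exact solutions of the Boltzmann equation for this problem rest on one of two simplifications. Kabanov and Alexandrov\cite{ka} linearized it in the pump strength and solved it for a flat band and an Ohmic Eliashberg function, with electron--electron collisions included. Baranov and Kabanov\cite{bk} extended the linear theory to non-equilibrium phonons. Wolschin and others\cite{wol,luk} kept the Pauli factors but replaced the collision integral by a diffusion operator with constant coefficients, which gives the Burgers equation. Strong excitation has otherwise been studied numerically\cite{rw,sei}.

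Here the electron--phonon equation is solved with neither simplification, and for an arbitrary band. The general solution is Eqs.~(\ref{F}) and (\ref{Z}), its Ohmic form is Eq.~(\ref{main}), and the law of the pile-up is Eq.~(\ref{univ}). We know of no earlier closed solution of this kind. As in Ref.~\onlinecite{singh}, the phonons form a bath and electron--electron collisions are left out.

\section{The model}
We set $\hbar=k_B=1$ and measure the energies $x,y$ from the equilibrium chemical potential. The density of states, $d\rho(x)=\rho(x)dx$, vanishes outside a bounded interval $I$ and holds a finite number $M$ of states. It is otherwise arbitrary. Gaps are allowed, and for $T>0$ so are discrete levels. The band contains $N$ electrons, $0<N<M$, with equilibrium distribution $f_T(x)=1/(e^{x/T}+1)$. We call a distribution admissible if $0\le f\le1$ and $\int f\,d\rho=N$. A delta pulse prepares an arbitrary admissible $f_0$.

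The kinetic equation\cite{all,ka} is
\begin{equation}
\frac{\partial f(x)}{\partial t}=\int d\rho(y)\Big\{W(y,x)f(y)[1-f(x)]-W(x,y)f(x)[1-f(y)]\Big\},
\label{kin}
\end{equation}
where $W(y,x)$ is the rate of the jump $y\to x$. For any bounded non-negative rates it has a unique solution for all $t\ge0$, and this solution is admissible. To see this, truncate $f$ to $[0,1]$ on the right side. The right side is then a Lipschitz map of bounded functions, and it conserves $N$. It is non-negative where $f\le0$ and non-positive where $f\ge1$, so the truncation never acts.

We take
\begin{equation}
W(y,x)=[a(y)-a(x)]\,\nu(y-x),\qquad \nu(\omega)=\frac1{1-e^{-\omega/T}},
\label{rates}
\end{equation}
with an increasing function $a$. A downward jump then carries the Bose factor for emission, an upward jump that for absorption, and $|a(y)-a(x)|$ is the electron--phonon spectral function. For $T>0$ we assume that $a$ is real analytic on $I$ with $a'>0$. For $T=0$, $\nu$ is the step function $\Theta$, and $a$ need only be strictly increasing and absolutely continuous.

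The Ohmic coupling is $a(x)=gx$. In a flat band, $\rho(x)=\rho_0$, it is the Eliashberg function $\alpha^2F=\lambda\omega/2\omega_D$ used for disordered metals and films\cite{ka,bk}, with
\[
\kappa\equiv g\rho_0=\pi\lambda/\omega_D .
\]
The Debye cut-off is restored in Sec.~\ref{cut}.

Define the equilibrium damping rate $\gamma$ and a bounded linear operator $L$ by
\begin{equation}
\gamma(x)=\int d\rho(y)\big\{W(y,x)f_T(y)+W(x,y)[1-f_T(y)]\big\},\qquad
LF(x)=\int d\rho(y)\,W(y,x)F(y)-\gamma(x)F(x).
\label{L}
\end{equation}
Since $\nu(\omega)+\nu(-\omega)=1$, we have $W(y,x)-W(x,y)=a(y)-a(x)$. The right side of Eq.~(\ref{kin}) therefore equals
\[
Lf(x)-f(x)\int d\rho(y)\,[a(y)-a(x)]\,[f(y)-f_T(y)] .
\]
The term with $a(x)$ vanishes, because $f$ and $f_T$ hold the same number of electrons. Thus
\begin{equation}
\frac{\partial f}{\partial t}=Lf-A(t)f,\qquad A(t)=\int a\,(f-f_T)\,d\rho .
\label{A}
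\end{equation}
The whole nonlinearity is the single number $A(t)$. For Ohmic coupling $A=gE$, where $E=\int x(f-f_T)d\rho$ is the excess energy.

We remove $A$ by a change of normalization, as is done for the quasispecies equation\cite{qs}. With $Z=\exp\int_0^tA\,dt'$ and $F=Zf$,
\begin{equation}
f=\frac FZ,\qquad \frac{\partial F}{\partial t}=LF,\qquad F(x,0)=f_0(x),\qquad Z=\frac1N\int F\,d\rho .
\label{lin}
\end{equation}

Detailed balance gives $Lf_T=0$, and also $\int(1-f_T)LF\,d\rho=0$ for every $F$. We count the hot electrons by $N_{hot}=\int f(1-f_T)d\rho$, which at $T=0$ is the number above the Fermi energy. Its initial value is denoted by $N_0$ and its equilibrium value by $N_T$. Then
\begin{equation}
N_{hot}(t)=\frac{N_0}{Z(t)},\qquad \frac{dN_{hot}}{dt}=-A(t)\,N_{hot}.
\label{Nhot}
\end{equation}
So $A(t)$ takes the place of the adjustable rate $1/\tau_{pe}$. It remains to solve the linear problem (\ref{lin}).

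\subsection{The lattice is at a finite temperature: general solution}
For complex $\zeta$ put
\begin{equation}
\begin{split}
\Delta(\zeta)&=\int d\rho(y)\,[\nu(\zeta-y)-f_T(y)],\qquad
u(\zeta)=\int d\rho(y)\,\nu(y-\zeta)f_0(y),\\
\gamma(\zeta)&=\int d\rho(y)\,[a(\zeta)-a(y)]\,[\nu(\zeta-y)-f_T(y)] .
\end{split}
\label{defs}
\end{equation}
The last function agrees with Eq.~(\ref{L}) on $I$. It is analytic near $I$, because the pole of $\nu$ is cancelled by $a(\zeta)-a(y)$. Let $C$ be a counterclockwise contour around $I$, lying in $|{\rm Im}\,\zeta|<\pi T$, on and inside which $a$ is analytic. For every admissible $f_0$ and all $t\ge0$, the solution of Eq.~(\ref{kin}) is $f=F/Z$, with
\begin{align}
F(x,t)&=\frac{N_0}{N_T}f_T(x)+e^{-t\gamma(x)}f_0(x)
+\oint_C\frac{d\zeta}{2\pi iT}\,e^{-t\gamma(\zeta)}\frac{u(\zeta)}{\Delta(\zeta)}\,\nu(\zeta-x),
\label{F}\\
Z(t)&=\frac{N_0}{N_T}+\oint_C\frac{d\zeta}{2\pi iT}\,e^{-t\gamma(\zeta)}\frac{u(\zeta)}{\Delta(\zeta)} .
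\label{Z}
\end{align}
The proof has four steps.

\emph{Zeros of $\Delta$.} In the variable $q=e^{\zeta/T}$ we have $\nu(\zeta-y)=q/(q-e^{y/T})$. For non-real $q$ the imaginary part of this expression has the same sign for all $y$, so $\Delta\ne0$. Next let $0\le q\le\infty$ lie outside the image of $I$. Then $\nu(\zeta-y)$ is either $\ge1$ for all $y$ or $\le0$ for all $y$, so again $\Delta\neq0$. Negative $q$ corresponds to $\zeta=\mu\pm i\pi T$ with real $\mu$, and there
\begin{equation}
\nu(\mu\pm i\pi T-y)=f_T(y-\mu),\qquad
\Delta=\delta N(\mu)\equiv\int d\rho(y)\,[f_T(y-\mu)-f_T(y)] .
\label{shift}
\end{equation}
The function $\delta N$ is strictly increasing and vanishes at $\mu=0$, with slope $N_T/T$. Hence the only zero of $\Delta$ off the image of $I$ is a simple one at $q=-1$.

\emph{The equation.} The Bose factors obey
\[
\nu(y-x)\,\nu(\zeta-y)=\nu(\zeta-x)\,[\nu(y-x)-\nu(y-\zeta)] .
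\]
Multiply this by $a(y)-a(x)$ and integrate over $y$. Then subtract $\gamma(x)\nu(\zeta-x)$, using $\gamma(x)=\int d\rho(y)[a(y)-a(x)][\nu(y-x)-1+f_T(y)]$. The result is
\begin{equation}
\begin{split}
L\,\nu(\zeta-x)&=\nu(\zeta-x)\int d\rho(y)\,[a(y)-a(x)]\,[\nu(\zeta-y)-f_T(y)]\\
&=-\gamma(\zeta)\,\nu(\zeta-x)+\Delta(\zeta)\,W(\zeta,x),
\end{split}
\label{key}
\end{equation}
where $L$ acts on $x$. Applied to the contour integral in Eq.~(\ref{F}), the operator $\partial_t-L$ therefore gives
\[
-\oint_C\frac{d\zeta}{2\pi iT}\,e^{-t\gamma(\zeta)}W(\zeta,x)\,u(\zeta)
=\int d\rho(y)\,W(y,x)\,e^{-t\gamma(y)}f_0(y).
\]
Here we used that $e^{-t\gamma(\zeta)}W(\zeta,x)$ is analytic inside $C$, and that $\nu(y-\zeta)$ has residue $-T$ at $\zeta=y$. Applied to $e^{-t\gamma}f_0$, the same operator gives minus this expression, and it annihilates $f_T$. So $\partial_tF=LF$.

\emph{The initial value.} At $t=0$ the integral in Eq.~(\ref{F}) becomes $(2\pi i)^{-1}\oint dq\,u/[\Delta\,(q-e^{x/T})]$. The integrand is $O(q^{-2})$ at infinity, since $u=O(1/q)$ and $\Delta\to M-N$. Its only singularity outside the contour is the pole at $q=-1$. There $u=N_0$, and by Eq.~(\ref{shift}) the residue is $f_T(x)N_0/N_T$. The integral thus cancels the first term of Eq.~(\ref{F}), and $F(x,0)=f_0(x)$.

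\emph{The normalization.} Integrate Eq.~(\ref{F}) over the band, using $\int d\rho(x)\,\nu(\zeta-x)=N+\Delta(\zeta)$. The term with $\Delta$ gives $-\int e^{-t\gamma}f_0\,d\rho$, which cancels the integral of the second term. What is left is $N$ times the right side of Eq.~(\ref{Z}). This completes the proof.

The solvability has an algebraic origin. For discrete levels the symmetrized elements of $L$ are $[a(y)-a(x)]/2\sinh[(y-x)/2T]$. These are the hopping amplitudes of one reversed spin in Gaudin's hyperbolic magnet\cite{gau}, and $\Delta(\zeta)=0$ plays the part of the Bethe equation. Gaudin models have been used before for linear master equations of spins\cite{rl}.

Now shrink $C$ towards $I$. Equations (\ref{F}) and (\ref{Z}) show that $f-f_T=O(e^{-\gamma't})$ for every $\gamma'<\min_I\gamma$, at any pump strength. They also give $Z\to N_0/N_T$, which is the sum rule
\begin{equation}
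\int_0^\infty A(t)\,dt=\ln\frac{N_0}{N_T}.
\label{sum}
\end{equation}
For Ohmic coupling, the area under the energy relaxation curve therefore grows only logarithmically with the number of excited electrons.

The linearization of Eq.~(\ref{A}) about $f_T$ is $\partial_t\phi=L\phi-f_T\int a\phi\,d\rho$. It is solved by $\phi=F-Zf_T$, and $f-f_T=\phi/Z$. The true late-time signal is thus that of the linear theory multiplied by $N_T/N_0$.

\subsection{The coupling is proportional to the phonon energy: linear model}
For $a(x)=gx$ the solution has a real form. For $t>0$,
\begin{equation}
f(x,t)=\frac{e^{-t\gamma(x)}f_0(x)+\int_{-\infty}^{\infty}P(\mu,t)\,f_T(x-\mu)\,d\mu}{\int_{-\infty}^{\infty}P(\mu,t)\,d\mu},
\label{main}
\end{equation}
where the denominator is $Z(t)$ and
\begin{equation}
\begin{split}
P(\mu,t)&=e^{-gtG(\mu)}\,\frac{\sin[\pi Tgt\,\delta N(\mu)]}{\pi T\,\delta N(\mu)}\int d\rho(y)\,f_0(y)f_T(\mu-y),\\
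G(\mu)&=\int d\rho(y)\,(\mu-y)\,[f_T(y-\mu)-f_T(y)] .
\end{split}
\label{P}
\end{equation}
The distribution is a remnant of $f_0$ plus Fermi functions at the lattice temperature, with a signed distribution $P$ of chemical potentials. The functions $\delta N$ and $G$ are equilibrium properties of the band.

To derive this, note that $\gamma(\zeta)$ is now analytic for $|{\rm Im}\,\zeta|<2\pi T$, so $C$ can be pushed out to the lines ${\rm Im}\,\zeta=\pm\pi T$. The vertical sides do not contribute. Indeed $\gamma(\zeta)=g\zeta\Delta(\zeta)+O(1)$ there, and $\Delta$ tends to $M-N$ on the right and to $-N$ on the left. Hence $e^{-t\gamma}$ decays exponentially, while the other factors stay bounded.

The two lines pass through the zeros $\zeta=\pm i\pi T$ of $\Delta$, at which $\gamma=0$. The two half residues together equal the first term of Eq.~(\ref{F}), and likewise of Eq.~(\ref{Z}). These terms are therefore absorbed into principal value integrals along the lines. On the lines, Eq.~(\ref{shift}) gives
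\[
\gamma(\mu\pm i\pi T)=g\,[G(\mu)\pm i\pi T\,\delta N(\mu)],\qquad
u(\mu\pm i\pi T)=\int d\rho(y)\,f_0(y)f_T(\mu-y).
\]
The lower line minus the upper line produces the sine in Eq.~(\ref{P}) and is regular at $\mu=0$. This proves Eq.~(\ref{main}).

For a wide flat band, take $I=[-D,D]$ and let $D\to\infty$, keeping $f_0-f_T$ fixed and of bounded support. Then $\delta N\to\rho_0\mu$ and $G\to\rho_0\mu^2/2$, and Eq.~(\ref{main}) holds with
\begin{equation}
\gamma(x)=\frac\kappa2\,(x^2+\pi^2T^2),\qquad
P(\mu,t)=e^{-\kappa t\mu^2/2}\,\frac{\sin(\pi T\kappa t\mu)}{\pi T\mu}\int dy\,f_0(y)f_T(\mu-y).
\label{flat}
\end{equation}
The limit may be taken under the integral, because $G(\mu)\ge\int_0^\mu\delta N\,d\mu'$ and $|\delta N|$ increases with $D$. The rate $\gamma(x)$ is the one found in Ref.~\onlinecite{ka}, whose electron--phonon problem is the first order of Eq.~(\ref{main}) in $f_0-f_T$.

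\subsection{The coupling is an arbitrary function of energy: nonlinear model}
\label{cold}
We now take a cold lattice, $T=0$, and a general $a$. Continue $a$ beyond $I$ as an increasing, absolutely continuous function that is unbounded in both directions. For all real $\mu$ put
\[
\delta N(\mu)=\int_0^\mu d\rho,\qquad
\gamma(\mu)=\int_0^\mu[a(\mu)-a(y)]\,d\rho(y)=\int_0^\mu\delta N\,da,\qquad
u(\mu)=\int_\mu^\infty f_0\,d\rho .
\]
This $\gamma$ agrees with Eq.~(\ref{L}) on $I$. For $t>0$ the solution is $f=F/Z$, with
\begin{equation}
F(x,t)=e^{-t\gamma(x)}f_0(x)+t\int_x^\infty e^{-t\gamma}u\,da,\qquad
Z(t)=t\int_{-\infty}^\infty e^{-t\gamma}u\,da .
\label{zero}
\end{equation}

To check it, note that for $x<\mu$
\[
L\,\Theta(\mu-x)=\int_0^\mu[a(y)-a(x)]\,d\rho(y)=-\gamma(\mu)+\delta N(\mu)\,[a(\mu)-a(x)],
\]
while $L\,\Theta(\mu-x)=0$ for $x>\mu$. Hence $\partial_t-L$, applied to the integral in $F$, gives
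\[
\int_x^\infty u\,e^{-t\gamma}\big\{1-t\,\delta N\,[a-a(x)]\big\}\,da
=\int_x^\infty u\;d\big\{[a-a(x)]\,e^{-t\gamma}\big\}
=\int d\rho(y)\,W(y,x)\,e^{-t\gamma(y)}f_0(y).
\]
This cancels the contribution of $e^{-t\gamma}f_0$, as before. The integral in $F$ vanishes at $t=0$. Finally, $\int\Theta(\mu-x)d\rho(x)=N+\delta N(\mu)$, and an integration by parts gives $t\int e^{-t\gamma}u\,\delta N\,da=-\int e^{-t\gamma}f_0\,d\rho$. These two facts yield the stated $Z$.

If $f_0$ is non-increasing for $x>0$, Eq.~(\ref{zero}) shows that $f$ is too, so the hot electrons peak at the Fermi energy. The peak has a limiting form that does not depend on the pump. Define
\begin{equation}
B(t)=t\int_{-\infty}^\infty e^{-t\gamma}da,\qquad
\Phi(x,t)=\frac t{B(t)}\int_x^\infty e^{-t\gamma}da .
\label{BPhi}
\end{equation}
Then for every admissible $f_0$ with $N_0>0$, every $t>0$ and every $x\ne0$,
\begin{equation}
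\left|\frac1{N_{hot}(t)}-B(t)\right|\le\frac1{N_0},\qquad
|f(x,t)-\Phi(x,t)|\le2\,\frac{N_{hot}(t)}{N_0}\,e^{-t\gamma(x)} .
\label{univ}
\end{equation}
The function $B$ diverges as $t\to\infty$, because the slope $d\gamma/da=\delta N$ vanishes at the Fermi energy. So $N_{hot}\simeq1/B$ and $f\simeq\Phi$ as soon as $N_0B\gg1$.

For the proof, let $m(\mu)$ be the initial number of electrons above $\mu$ if $\mu>0$, and of holes below $\mu$ if $\mu<0$. The Pauli principle gives $0\le N_0-m\le|\delta N|$. Also $u=m$ for $\mu>0$ and $u=m+|\delta N|$ for $\mu<0$. Since $d\gamma=\delta N\,da$, the integral of $te^{-t\gamma}|\delta N|\,da$ from $x$ outwards, away from the Fermi energy, equals $e^{-t\gamma(x)}$. It follows that
\begin{equation}
Z=1+t\int_{-\infty}^\infty e^{-t\gamma}m\,da,\qquad
Z-N_0B=1-t\int_{-\infty}^\infty e^{-t\gamma}(N_0-m)\,da\;\in[-1,1].
\label{Zm}
\end{equation}
With Eq.~(\ref{Nhot}) this is the first inequality.

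For $x>0$,
\[
F-N_0B\Phi=e^{-t\gamma(x)}f_0(x)-t\int_x^\infty e^{-t\gamma}(N_0-m)\,da
\]
is a difference of two numbers in $[0,e^{-t\gamma(x)}]$. Together with Eq.~(\ref{Zm}) this gives $|F-Z\Phi|\le e^{-t\gamma(x)}+\Phi$. As a function of $a-a(0)$, $\gamma$ is convex and vanishes at the origin, so it is superadditive on each half line. Hence $\Phi\le e^{-t\gamma(x)}$, and division by $Z$ gives the second inequality. For $x<0$ we have $Z-F=e^{-t\gamma}(1-f_0)+t\int_{-\infty}^xe^{-t\gamma}m\,da$, and the same argument applies to the holes.

As an example take a flat band and $a(x)=g\,{\rm sgn}(x)|x|^{n-1}$, with $n>1$. A single electron at $x>0$ then loses energy at the mean rate
\[
\kappa\Big[\frac12-\frac1{n(n+1)}\Big]x^{n+1}.
\]
This is the power-law friction of Ref.~\onlinecite{singh}, with energy counted from the Fermi level. At $T=0$, filled states below the band and empty states above it would take no part in the dynamics. We may therefore enlarge the band at will, and use Eq.~(\ref{univ}) with $\gamma=\kappa(n-1)|x|^n/n$ on the whole line. In terms of the width $x_t=[n/(n-1)\kappa t]^{1/n}$ and Euler's function $\Gamma$,
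\begin{equation}
B=\frac{2\,\Gamma(1-1/n)}{\rho_0\,x_t},\qquad
\Phi=\frac n{2\,\Gamma(1-1/n)}\int_{x/x_t}^\infty|v|^{n-2}e^{-|v|^n}dv .
\label{power}
\end{equation}
Thus $N_{hot}\propto t^{-1/n}$, with a coefficient independent of the pump. The Ohmic case is $n=2$, for which
\begin{equation}
B=\frac{\sqrt{2\pi\kappa t}}{\rho_0},\qquad
\Phi=\frac12\,{\rm erfc}\Big(x\sqrt{\kappa t/2}\Big).
\label{erfc}
\end{equation}

For Ohmic coupling the uniform excitation of Ref.~\onlinecite{singh} can be followed explicitly at all times. Let $f_0=c$ for $0<x<\epsilon_L$ and $f_0=1-c$ for $-\epsilon_L<x<0$, with the rest of the band unexcited. Then $m=c\rho_0(\epsilon_L-|\mu|)$ for $|\mu|<\epsilon_L$. Put $\xi=\epsilon_L\sqrt{\kappa t/2}$ and $z=e^{-\xi^2}+\sqrt\pi\,\xi\,{\rm erf}\,\xi$. Equations (\ref{zero}) and (\ref{Zm}) give, for $0<x<\epsilon_L$,
\begin{equation}
f(x,t)=c\,\frac{z-\sqrt\pi\,\xi\,{\rm erf}(\xi x/\epsilon_L)}{1-2c+2cz},\qquad
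N_{hot}(t)=\frac{c\rho_0\epsilon_L}{1-2c+2cz}.
\label{step}
\end{equation}
Since $dz/d\xi=\sqrt\pi\,{\rm erf}\,\xi>0$, for $c<1/2$ the height of the peak rises monotonically from $c$ to $1/2$. A weak pump shows two stages. For $1\ll\xi\ll1/c$ the peak grows as $\sqrt t$, and almost no hot electrons are lost. For $\xi\gg1/c$ its height is saturated, and it narrows as $t^{-1/2}$.

\section{Incorporating the phonon cut-off}
\label{cut}
A real phonon spectrum ends near $\omega_D$, far below an optical photon energy. The law (\ref{erfc}) survives this. Let $T=0$, let the band be flat on $[-D,D]$, and replace the rates by
\[
\widetilde W(y,x)=w(y-x)\,\Theta(y-x).
\]
Here $w\ge0$ is any bounded function that equals $g\omega$ for $0<\omega\le\omega_0$, with some $\omega_0\le D$. Above $\omega_0$ it may vanish or contain optical branches. Then for every admissible $f_0$ with $N_0>0$, as $t\to\infty$,
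\begin{equation}
\frac1{N_{hot}}=\frac{\sqrt{2\pi\kappa t}}{\rho_0}+O(\ln t),\qquad
E=\frac1{2gt}\Big[1+O\Big(\frac{\ln t}{\sqrt t}\Big)\Big],\qquad
\int|f-\Phi|\,d\rho=O\Big(\frac{\ln t}{t}\Big),
\label{late}
\end{equation}
with $\Phi$ from Eq.~(\ref{erfc}). The constants in the error terms may depend on $f_0$, $w$ and the band. We prove this in four steps.

\emph{The hot electrons disappear.} Extend $f$ by $1$ below the band and by $0$ above it. For $\omega>0$ put $S(\omega)=\int f(x+\omega)[1-f(x)]dx$, so that $S\le2D$. We have $E\ge0$ and
\[
\frac{dE}{dt}=-\rho_0^2\int_0^{2D}\omega\,w(\omega)S(\omega)\,d\omega\le-g\rho_0^2\int_0^{\omega_0}\omega^2S\,d\omega .
\]
Hence the last integral tends to zero along some sequence of times. Since $S$ is bounded, so does $\int_0^{\omega_0}S\,d\omega$.

Any three occupations obey $f_1(1-f_3)\le f_1(1-f_2)+f_2(1-f_3)$. So $S$ is subadditive, and $S(\omega)\le kS(\omega/k)$ for every integer $k\ge1$. Taking $k\ge2D/\omega_0$, we get
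\[
N_{hot}^2\le\rho_0^2\int_0^{2D}S\,d\omega\le\rho_0^2k^2\int_0^{\omega_0}S\,d\omega .
\]
As $N_{hot}$ never increases at $T=0$, it tends to zero.

\emph{The carriers gather near the Fermi energy.} Put $\eta=\omega_0/4$, wait until $N_{hot}\le\rho_0\eta/4$, and let $V=\int_\eta^D(y-\eta)f\,d\rho$. No jump increases $V$. An electron at $y>\eta$ finds at least $\rho_0\eta/4$ empty states between $y-\eta$ and $y-\eta/2$. For these jumps $w\ge g\eta/2$, and each lowers $V$ by at least
\[
\min(y-\eta,\eta/2)\ge(y-\eta)\,\eta/2D .
\]
Hence $dV/dt\le-bV$, with $b=\kappa\eta^3/16D$. The number of electrons above $\omega_0/2$ is at most $V/\eta$, and is thus $O(e^{-bt})$. The same holds for the holes below $-\omega_0/2$.

\emph{Comparison with the exact solution.} We use the $L^1$ contraction property of the Pauli collision operator\cite{mp}. Let $f^s$ be the solution with the pure Ohmic rates $W$ that coincides with $f$ at time $s$, and put $h=f-f^s$. Subtracting the two kinetic equations gives
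\[
\frac{\partial h(x)}{\partial t}=\int d\rho(y)\,[R(y,x)h(y)-R(x,y)h(x)]+r(x),
\]
where $R(y,x)=W(y,x)[1-f(x)]+W(x,y)f^s(x)\ge0$. The remainder $r$ is the right side of Eq.~(\ref{kin}) with the rates $\widetilde W-W$, evaluated on $f$. Multiply by ${\rm sgn}\,h(x)$ and integrate. The terms with $R$ give a non-positive contribution, so
\[
\frac d{dt}\int|h|\,d\rho\le2\iint d\rho(x)\,d\rho(y)\,|\widetilde W(y,x)-W(y,x)|\,f(y)[1-f(x)] .
\]
The rates differ only for $y-x>\omega_0$, which requires $y>\omega_0/2$ or $x<-\omega_0/2$. By the previous step the right side is $O(e^{-bt})$. Therefore $\int|h|\,d\rho=O(e^{-bs})$, uniformly for $t\ge s$.

\emph{Choice of $s$.} Electrons and holes are equal in number, so $dN_{hot}/dt\ge-w_{\max}N_{hot}^2$. Thus $1/N_{hot}(s)\le1/N_0+w_{\max}s$. Take $s=(2/b)\ln t$. Then $\int|h|\,d\rho=O(t^{-2})$ and $1/N_{hot}(s)=O(\ln t)$. Equation (\ref{univ}), applied to $f^s$, gives
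\[
\frac1{N^s_{hot}(t)}=B(t-s)+O(\ln t),\qquad
|f^s(x,t)-\Phi(x,t-s)|\le O\Big(\frac{\ln t}{\sqrt t}\Big)\,e^{-\kappa(t-s)x^2/2}.
\]
Integrate the second estimate with the weights $1$ and $|x|$, and note that $\Phi(\cdot,t)$ has excess energy $1/2gt$. Replacing $t-s$ by $t$, and $f^s$ by $f$, costs less than the errors allowed in Eq.~(\ref{late}). This completes the proof.

For comparison, a Fermi function at temperature $T_e$ has $S=\omega/(e^{\omega/T_e}-1)$ and $E=\rho_0\pi^2T_e^2/6$. At late times the Two Temperature model thus gives $dE/dt=-\frac{12}5gE^2$, or $E\simeq5/12gt$. The energy in Eq.~(\ref{late}) is larger by the factor $6/5$.

\section{Incorporating pump-pulse duration}
We return to the rates (\ref{rates}), at any temperature. We model a saturable pump by adding $J(t)[f_P-f]$ to the right side of Eq.~(\ref{kin}). Here $J\ge0$ is the bounded pulse envelope, and $f_P$ is the admissible distribution that an infinitely strong pulse would leave. The solution stays admissible, by the argument given after Eq.~(\ref{kin}).

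Let the metal start in equilibrium, and let $F_P$ and $Z_P$ be the delta pulse solutions found above for $f_0=f_P$. Put $Y=\exp\int_0^t(A+J)dt'$. By Eq.~(\ref{A}), $\partial_t(Yf)=L(Yf)+JYf_P$. We solve this with $Lf_T=0$, and integrate the result over the band. This gives
\begin{align}
f(x,t)&=\frac1{Y(t)}\Big[f_T(x)+\int_0^tJ(s)Y(s)\,F_P(x,t-s)\,ds\Big],
\label{pulse}\\
Y(t)&=1+\int_0^tJ(s)Y(s)\,Z_P(t-s)\,ds .
\label{ren}
\end{align}
Equation (\ref{ren}) is a linear Volterra equation and determines $Y$ uniquely.

For a rectangular pulse of height $J_0$ and duration $t_p$, $Y$ coincides for $t\le t_p$ with the inverse Laplace transform of
\[
\frac1{p\,[1-J_0\hat Z_P(p)]},
\]
where $\hat Z_P$ is the Laplace transform of $Z_P$. For $t>t_p$ both equations are then quadratures. To first order in $J$, Eq.~(\ref{pulse}) becomes $f-f_T=\int_0^tJ(s)\,[F_P-Z_Pf_T](t-s)\,ds$. This is the convolution with the linear response used in Ref.~\onlinecite{singh}. Equation (\ref{pulse}) extends it to any pump strength.

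\section{Conclusion}
For the couplings (\ref{rates}), Pauli blocking only changes the normalization of a linear evolution, and that evolution can be solved for any band. The peaking at the Fermi energy proposed in Ref.~\onlinecite{singh} is confirmed, and the adjustable lifetime is replaced by $1/A(t)$. On a cold lattice with Ohmic coupling the pile-up decays algebraically and loses all memory of the pump. The sum rule (\ref{sum}) and the saturation in Eq.~(\ref{step}) could be tested by varying the fluence in a pump-probe experiment.

The solution does not include electron--electron collisions, heating of the phonons, or the $\omega^2$ Eliashberg function of a clean bulk crystal. For a spectrum with a cut-off we have proved only the late-time law at $T=0$. The early descent from energies far above $\omega_D$ remains the domain of the drift and diffusion models\cite{singh,wol}.

\end{document}
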